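\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\og}{\overline{g}}
\newcommand{\oX}{\overline{X}}
\newcommand{\on}{\overline{\nabla}}
\newcommand{\oD}{\overline{\Delta}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bB}{\mathbb{B}}

\begin{document}
\title[Monotonicity of Yamabe Invariants]{Monotonicity of Yamabe Invariants on Conformally Compact Manifolds with a Ricci Curvature Lower Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(X^{n+1},g_+)$ be conformally compact, and suppose that $Ric+ng_+$ is nonnegative and vanishes to second order at infinity. We prove that the normalized fractional Yamabe invariants of order $2\gamma$, $0<\gamma\leq1$, decrease in $\gamma$ on the range where they are nonnegative. We also prove a sharp inequality between the modified type I and type II Yamabe invariants of $\oX$. Equality characterizes the hyperbolic space. For $n\geq5$, Einstein examples show that the monotonicity does not extend to all orders.
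\end{abstract}
\maketitle

\section{Introduction}

A compact Riemannian manifold $(M^{n+1},g)$, $n\geq2$, with boundary $\Sigma$ has two Yamabe invariants, studied by Escobar \cite{E1,E2}. Both come from the energy
\[
E_g(U)=\int_M\Big(\frac{4n}{n-1}|\nabla U|^2+RU^2\Big)dv_g+2\int_\Sigma HU^2 .
\]
With $p=\frac{2(n+1)}{n-1}$ and $q=\frac{2n}{n-1}$, the invariants of type I and type II are
\[
Y(M)=\inf\frac{E_g(U)}{\|U\|^2_{L^p(M)}},\qquad Q(M)=\inf\frac{E_g(U)}{\|U\|^2_{L^q(\Sigma)}}.
\]
We write $Y(\Sigma)$ for the Yamabe invariant of the boundary, with $Y(\Sigma)=4\pi\chi(\Sigma)$ if $n=2$. Note that $n$ will always be the dimension of the boundary.

Now let $(X^{n+1},g_+)$ be conformally compact, with defining function $r$, compactification $\og=r^2g_+$ and $\Sigma=\partial\oX$. It is Poincar\'e--Einstein if $Ric=-ng_+$, and asymptotically Poincar\'e--Einstein if $|Ric+ng_+|_{g_+}=o(r^2)$. After work of Gursky--Han \cite{GH} and Chen--Lai--Wang \cite{CLW} on the Einstein case (see also \cite{WW1,WZ1}), X.~Wang and Z.~Wang obtained the following bound.

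\begin{theorem}\label{ww}
(Wang--Wang \cite{WW2}) If $g_+$ is asymptotically Poincar\'e--Einstein, $Ric\geq-ng_+$ and $Y(\Sigma)\geq0$, then
\[
\Big(\frac{Q(\oX)}{Q(\bB^{n+1})}\Big)^{n}\geq\Big(\frac{Y(\Sigma)}{Y(\bS^n)}\Big)^{n/2},
\]
with equality only for $\bH^{n+1}$.
\end{theorem}

In the Einstein case the two sides belong to one family. Let $Y_\gamma$ be the Yamabe invariant of the fractional GJMS operator $P_{2\gamma}$ of order $2\gamma$ (see \cite{GZ,GoQ} and Section 2), and put
\[
\theta_\gamma=\Big(\frac{Y_\gamma}{Y_\gamma(\bS^n)}\Big)^{n/(2\gamma)},
\]
where the power keeps the sign of its base. Theorem \ref{ww} then reads $\theta_{1/2}\geq\theta_1$. Zhou raised the question of the monotonicity of this family, and proved two further comparisons as evidence.

\begin{theorem}\label{zhou}
(Zhou \cite{Z}) Let $g_+$ be Poincar\'e--Einstein with a smooth compactification, and let $n\geq3$. If the spectrum of $-\Delta$ lies above $\frac{n^2-1}{4}$, and $Y_{1/2}$ is nonnegative and achieved, then $\theta_{1/2}\geq\theta_\beta$ for $\frac12<\beta<1$. If $Y(\Sigma)\geq0$, then $\theta_1\geq\theta_\beta$ for $1<\beta<\min\{2,\frac n2\}$.
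\end{theorem}

The type I analogue of Theorem \ref{ww} for Einstein metrics was conjectured by S.-Y.~A.~Chang and recently proved by Wu.

\begin{theorem}\label{wu}
(Wu \cite{Wu}) If $g_+$ is Poincar\'e--Einstein with a smooth compactification and $Y(\Sigma)>0$, then
\[
\Big(\frac{Y(\oX)}{Y(\bS^{n+1}_+)}\Big)^{(n+1)/2}\geq\Big(\frac{Y(\Sigma)}{Y(\bS^n)}\Big)^{n/2},
\]
with equality only for $\bH^{n+1}$.
\end{theorem}

We prove the monotonicity on the whole interval $0<\gamma\leq1$, and we compare the type I and type II invariants directly. Our only curvature assumption is
\begin{equation}\label{H}
Ric\geq-ng_+,\qquad |Ric+ng_+|_{g_+}=O(r^2).
\end{equation}
Under \eqref{H}, the function $D=r^{-2}(R_{g_+}+n(n+1))$ is nonnegative and continuous on $\oX$. We define $Y_1$ as the Yamabe invariant of $h=\og|_\Sigma$ with $R_h$ replaced by $R_h-D$. Thus $Y_1=Y(\Sigma)$ when $g_+$ is asymptotically Poincar\'e--Einstein. Following \cite{WW2}, we also use the modified energy
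\[
\widetilde E(U)=E_{\og}(U)-\int_XDU^2dv_{\og}\leq E_{\og}(U).
\]
Let $\widetilde Y(\oX)\leq Y(\oX)$ and $\widetilde Q(\oX)\leq Q(\oX)$ be its type I and type II invariants. Let $\widetilde Y(X)$ be the type I infimum over functions with compact support in $X$. We have $\theta_{1/2}=(\widetilde Q(\oX)/Q(\bB^{n+1}))^n$, and we set
\[
\theta_I=\Big(\frac{\widetilde Y(\oX)}{Y(\bS^{n+1}_+)}\Big)^{(n+1)/2},\qquad
\theta_X=\Big(\frac{\widetilde Y(X)}{Y(\bS^{n+1})}\Big)^{(n+1)/2}.
\]

\begin{theorem}\label{main}
Let $(X^{n+1},g_+)$, $n\geq2$, be a conformally compact manifold satisfying \eqref{H}.
\begin{enumerate}
\item[(a)] If $0<\gamma<\beta\leq1$ and $\theta_\beta\geq0$, then $\theta_\gamma\geq\theta_\beta$.
\item[(b)] If $\theta_{1/2}>0$, then $\theta_X\geq\theta_I\geq\theta_{1/2}$.
\end{enumerate}
Each of these three inequalities is an equality if and only if $(X,g_+)$ is isometric to $\bH^{n+1}$.
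\end{theorem}

\begin{remark}
Suppose that $X$ is as in Theorem \ref{ww} and is not $\bH^{n+1}$. Then
\[
\Big(\frac{Q(\oX)}{Q(\bB^{n+1})}\Big)^{n}\geq\theta_{1/2}>\theta_\gamma>\Big(\frac{Y(\Sigma)}{Y(\bS^n)}\Big)^{n/2}\qquad\text{for }\tfrac12<\gamma<1 .
\]
By (b), Theorem \ref{wu} also holds for such $X$, without the Einstein equation. For a Poincar\'e--Einstein manifold with $Q(\oX)>0$, and $Y(\Sigma)$ of any sign, (b) gives
\[
\Big(\frac{Y(\oX)}{Y(\bS^{n+1}_+)}\Big)^{(n+1)/2}\geq\Big(\frac{Q(\oX)}{Q(\bB^{n+1})}\Big)^{n}.
\]
Except on $\bH^{n+1}$, this lower bound is strictly larger than the one in Theorem \ref{wu}.
\end{remark}

For smooth Poincar\'e--Einstein manifolds with $n\geq5$ and $Y(\Sigma)\geq0$, we can combine (a) with Theorem \ref{zhou} and the inequality $\theta_1\geq\theta_2$ of \cite{WZ1}. We get $\theta_\gamma\geq\theta_\beta$ whenever $\gamma<\beta$, $\gamma\leq1$ and $\beta\leq2$. Neither of the last two bounds can be raised.

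\begin{theorem}\label{counter}
Let $n\geq5$.
\begin{enumerate}
\item[(a)] For every $\gamma\in(1,2)$ there is a Poincar\'e--Einstein manifold with $\theta_1>0$ and $\theta_\gamma<0<\theta_2$.
\item[(b)] There is a Poincar\'e--Einstein manifold with $\theta_1=\theta_2=0$ and $\theta_\beta>0$ for all $\beta>2$ close to $2$.
\end{enumerate}
\end{theorem}

The comparisons in \cite{WW2,Z} that start from $\gamma=\frac12$ rely on an explicit function satisfying a divergence identity. For general $\gamma$ we argue differently. A minimizer for $Y_\gamma$ produces a positive solution of $-\Delta u=(\frac{n^2}4-\gamma^2)u$. Let $F_\gamma(\cosh t)$ be the radial solution on $\bH^{n+1}$. We slide one-dimensional models until they touch $u$, and find that
\[
u=F_\gamma(v),\qquad v\geq1,\qquad|\nabla v|^2\leq v^2-1 .
\]
Gradient comparison with such models goes back to Kr\"oger \cite{K} and Bakry--Qian \cite{BQ} on compact manifolds. We then use $F_\beta(v)$ as a test function for $Y_\beta$. This transplantation is the idea used by Zhou \cite{Z} for $\gamma=\frac12$. For (b) we join the type I and type II problems by the family of Han and Li \cite{HL}. The derivative of the normalized energy along this family is controlled by a volume--area inequality, one case of which is due to Wu \cite{Wu}.

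Section 2 collects the analytic tools. Parts (a) and (b) of Theorem \ref{main} are proved in Sections 3 and 4. The last section shows that (a) is optimal at every value of the invariants, and proves Theorem \ref{counter}.

\section{Preliminaries}

We assume that $X$ is connected, that $g_+$ is smooth in $X$ and conformally compact of class $C^{4,\alpha}$, and that \eqref{H} holds. Unbarred operators refer to $g_+$ and barred ones to $\og$. Integrals over $\Sigma$ are taken with respect to $h$, and $\omega=|\bS^n|$.

By \cite{Lee}, each metric $h$ in the conformal infinity has a defining function $r$ such that $\og\in C^{3,\alpha}$ and $\og=dr^2+h_r$ in a collar. In the collar,
\[
Ric+ng_+=\overline{Ric}+(n-1)r^{-1}\overline D^2r+r^{-1}(\oD r)\og .
\]
So \eqref{H} forces $\overline D^2r=0$ on $\Sigma$, and $-\oD r/r$ has a continuous boundary value $J$. The Riccati equation gives $\overline{Ric}(\partial_r,\partial_r)=J$ on $\Sigma$. Taking the trace above and using the Gauss equation, we find
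\[
2(n-1)J=R_h-D|_\Sigma\in C^{2,\alpha}(\Sigma).
\]
Hence $\theta_1=\frac1{4\pi}\int_\Sigma J$ if $n=2$, while for $n\geq3$
\begin{equation}\label{t1}
\frac{n(n-2)}4(\omega\theta_1)^{2/n}=\inf_f\frac{\int_\Sigma\big(|df|_h^2+\frac{n-2}2Jf^2\big)}{\|f\|^2_{L^{2n/(n-2)}(\Sigma)}}.
\end{equation}

For $0<\gamma<1$ put
\[
\mu=\mu_\gamma=\tfrac n2-\gamma,\qquad\lambda=\lambda_\gamma=\mu(n-\mu),\qquad L_\gamma=-\Delta-\lambda .
\]
Define $e_\gamma$ by $L_\gamma r^\mu=\mu e_\gamma r^{\mu+2}$. It is bounded uniformly in $\gamma$, and it equals $-\oD r/r$ in the collar. On $H_\gamma=W^{1,2}(\oX,r^{1-2\gamma}dv_{\og})$ consider
\[
\cE_\gamma(U)=\int_X\big(|\on U|^2+\mu e_\gamma U^2\big)r^{1-2\gamma}dv_{\og}.
\]
Its Euler--Lagrange operator is
\begin{equation}\label{conj}
-\overline{\operatorname{div}}(r^{1-2\gamma}\on U)+\mu e_\gamma r^{1-2\gamma}U=r^{\mu-n-1}L_\gamma(r^\mu U).
\end{equation}
We use the following variational definition of $\theta_\gamma$:
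\begin{equation}\label{def}
\Lambda_\gamma(\omega\theta_\gamma)^{2\gamma/n}=\inf_{U|_\Sigma\neq0}\frac{\cE_\gamma(U)}{\|U\|^2_{L^{n/\mu}(\Sigma)}},\qquad
\Lambda_\gamma=2^{1-2\gamma}\frac{\Gamma(1-\gamma)\Gamma(\frac n2+\gamma)}{\Gamma(\gamma)\Gamma(\frac n2-\gamma)}.
\end{equation}
Changing $h$ replaces $r$ by $e^wr$ with $\partial_rw=O(r)$. An integration by parts shows that $U\mapsto e^{-\mu w}U$ preserves the quotient, so $\theta_\gamma$ does not depend on $h$.

If $\og$ is smooth and the spectrum of $-\Delta$ lies above $\lambda$, the minimum of $\cE_\gamma$ among functions with trace $f$ is $-\frac{2\gamma}{d_\gamma}\int_\Sigma fP_{2\gamma}f$, where $d_\gamma=4^\gamma\Gamma(\gamma)/\Gamma(-\gamma)$; see \cite{CG,CC}. So \eqref{def} agrees with the usual definition. Note also that $\widetilde E=\frac{4n}{n-1}\cE_{1/2}$. On $\bH^{n+1}$ all the invariants $\theta$ equal $1$, by the sharp Sobolev inequalities on the sphere \cite{B}.

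Next we describe the model functions. Averaging a power of the Poisson kernel gives the radial solution $F_\gamma(\cosh t)$ of $L_\gamma u=0$ on $\bH^{n+1}$:
\begin{equation}\label{F}
F_\gamma(v)=v^{-\mu}\Theta_\gamma(1/v),\qquad
\Theta_\gamma(\rho)=\frac{\int_{\bS^n}(1-\xi_1\sqrt{1-\rho^2})^{-\mu}d\xi}{\int_{\bS^n}(1-\xi_1)^{-\mu}d\xi}.
\end{equation}
The function $F_\gamma$ is a multiple of ${}_2F_1(\mu,n-\mu;\frac{n+1}2;\frac{1-v}2)$. It is positive and smooth on $[1,\infty)$, and it solves the case $\kappa=1$ of
\begin{equation}\label{ode}
(v^2-\kappa)F''+(n+1)vF'+\lambda F=0 .
\end{equation}
The hypergeometric connection formula gives, as $\rho\to0$,
\begin{equation}\label{Th}
\Theta_\gamma(\rho)=1+O(\rho^{2\gamma}),\qquad\Theta_\gamma'(\rho)=-\Lambda_\gamma\rho^{2\gamma-1}+O(\rho).
\end{equation}

\begin{lemma}\label{model}
We have $F_\gamma'<0$ on $[1,\infty)$. The function $K=-\sqrt{v^2-1}\,F_\gamma'/F_\gamma$ is an increasing bijection from $[1,\infty)$ to $[0,\mu)$, and $K=\mu-(\Lambda_\gamma+o(1))v^{-2\gamma}$ as $v\to\infty$. If $B_\gamma=-F_\gamma''/F_\gamma'$ and $\gamma<\beta<1$, then $B_\gamma>B_\beta$ for $v>1$.
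\end{lemma}

\begin{proof}
By \eqref{ode}, $F_\gamma'(1)<0$ and $((v^2-1)^{(n+1)/2}F_\gamma')'<0$ for $v>1$. This gives the first claim. In the variable $t$, where $v=\cosh t$, we have $\dot K=K^2-nK\coth t+\lambda$ and $\dot K(0)>0$. At a first zero of $\dot K$ we would have $\ddot K=nK/\sinh^2t>0$, which is impossible. The expansion of $K$ follows from \eqref{Th}.

Put $G_\gamma=-F_\gamma'$. Differentiating \eqref{ode} leads to
\[
\big((v^2-1)^{\frac{n+3}2}(G_\beta'G_\gamma-G_\gamma'G_\beta)\big)'=(\lambda_\gamma-\lambda_\beta)(v^2-1)^{\frac{n+1}2}G_\beta G_\gamma>0 .
\]
Integrating from $1$ proves the last claim.
\end{proof}

For a smooth function $v$ and a constant $\kappa$, set
\[
\Phi=|\nabla v|^2-v^2+\kappa,\qquad\eta=\Delta v-(n+1)v .
\]
The Bochner formula can be written as
\begin{equation}\label{boch}
\tfrac12\Delta\Phi=|D^2v-vg_+|^2+(Ric+ng_+)(\nabla v,\nabla v)+v\eta+\langle\nabla v,\nabla\eta\rangle .
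\end{equation}
We will use the classical fact \cite{T} that a complete manifold is the hyperbolic space if it carries a positive solution of $D^2v=vg_+$ with a critical point.

\begin{lemma}\label{touch}
Let $u>0$ solve $L_\gamma u=0$ and tend to $0$ at infinity. Suppose $u=F(v)$, where $v>0$ and $F$ is a smooth solution of \eqref{ode} with $F'<0$ and $\kappa\in\{0,1\}$. If $\Phi\leq0$ on $X$, then $\Phi<0$ on $X$, unless $\kappa=1$ and $X=\bH^{n+1}$.
\end{lemma}

\begin{proof}
The equations for $u$ and $F$ give $\eta=B(v)\Phi$ with $B=-F''/F'$. By \eqref{boch},
\[
\tfrac12\Delta\Phi-B\langle\nabla v,\nabla\Phi\rangle-(vB+B'|\nabla v|^2)\Phi\geq|D^2v-vg_+|^2 .
\]
If $\Phi$ has a zero, the strong maximum principle gives $\Phi\equiv0$, and hence $D^2v=vg_+$. At a maximum point of $u$ we have $\nabla v=0$, so $\kappa=v^2>0$. Thus $\kappa=1$ and $X=\bH^{n+1}$.
\end{proof}

Finally, we need the boundary behavior of solutions of
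\begin{equation}\label{EL}
L_\gamma(r^\mu U)=0\ \text{ in }X,\qquad-r^{1-2\gamma}\partial_rU=\Lambda U^{1+2\gamma/\mu}\ \text{ on }\Sigma,
\end{equation}
where $\Lambda\geq0$ is a constant. We write $\nabla_x$ for the gradient tangent to the level sets of $r$, measured with $\og$.

\begin{lemma}\label{reg}
Let $U\in H_\gamma$ be a nonnegative, nonzero weak solution of \eqref{EL}, and let $f=U|_\Sigma$. Then $U\in C^{0,\gamma}(\oX)$ and $U>0$ on $\oX$. For $2\gamma<\sigma<\min\{3\gamma,2\}$,
\[
\partial_rU=-\Lambda f^{1+2\gamma/\mu}r^{2\gamma-1}+O(r^{\sigma-1}),\qquad|\nabla_xU|=O(1+r^{\sigma-1}).
\]
\end{lemma}

\begin{proof}
The De Giorgi--Nash--Moser theory for the weight $r^{1-2\gamma}$ shows that $U$ is bounded, continuous and positive on $\oX$; see \cite{FKS}, \cite[Section 3]{GoQ} and \cite[Section 2]{JLX}. The rest is a Campanato iteration, which we include because $\og$ has finite regularity.

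Suppose $f\in C^{0,\delta}$, where $\delta=0$ is allowed. Use coordinates $(x,r)$ centered at a point of $\Sigma$ and orthonormal there, and put
\[
W=U+\frac{\Lambda}{2\gamma}f(0)^{1+2\gamma/\mu}r^{2\gamma}.
\]
Then $\partial_i(r^{1-2\gamma}A^{ij}\partial_jW)=O(r^{1-2\gamma})$, with conormal data $O(|x|^\delta)$. Here $A=\sqrt{\det h_r}\operatorname{diag}(h_r^{-1},1)$ is $C^1$ and $A(0)=I$.

Let $\|\cdot\|_s$ be the weighted $L^2$ average over the half ball of radius $s$. Let $W_0$ solve the homogeneous problem with $A=I$ and agree with $W$ on the curved boundary. We test with $W-W_0$ and use the weighted Poincar\'e and trace inequalities to get
\[
\|\partial(W-W_0)\|_s\leq C\big(s\|\partial W\|_s+s+s^{2\gamma+\delta-1}\big).
\]
Tangential derivatives of $W_0$ solve the same equation, and $r^{1-2\gamma}\partial_rW_0=-\int_0^r\rho^{1-2\gamma}\Delta_xW_0\,d\rho$. Hence $\partial_rW_0=0$ at $r=0$, and $|\partial W_0|+s|\partial^2W_0|\leq C\|\partial W_0\|_s$ on the half ball of radius $s/2$. The same applies to $W_0-\xi\cdot x$.

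Put $e(s)=\inf_{\xi\in\mathbb R^n\times\{0\}}\|\partial W-\xi\|_s$. For $0<\sigma<2$ with $\sigma\leq2\gamma+\delta$, and for $\tau<\frac12$, we obtain
\begin{align*}
\|\partial W\|_{\tau s}&\leq C\|\partial W\|_s+C_\tau\big(s\|\partial W\|_s+s^{\sigma-1}\big),\\
e(\tau s)&\leq C\tau e(s)+C_\tau\big(s\|\partial W\|_s+s^{\sigma-1}\big).
\end{align*}
Fix $\tau$ small. If $\sigma<1$, iterating the first inequality gives $\|\partial W\|_s\leq Cs^{\sigma-1}$. If $\sigma>1$, that case gives $\|\partial W\|_s\leq Cs^{\sigma-2}$, and iterating the second inequality gives $e(s)\leq Cs^{\sigma-1}$.

In either case there is a bounded tangential vector $\xi$, independent of $s$, with $\|\partial W-\xi\|_s\leq Cs^{\sigma-1}$. Interior estimates for $W-\xi\cdot x$ now give $|\partial W-\xi|\leq Cr^{\sigma-1}$ at $(0,r)$, uniformly in the center. Taking $\delta=0$ and $\sigma=\gamma$ shows that $|\on U|\leq Cr^{\gamma-1}$, so $U\in C^{0,\gamma}(\oX)$. Taking $\delta=\gamma$ then proves the lemma. (The case $\sigma=1$ follows from a slightly larger $\sigma$.)
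\end{proof}

\section{Estimate on Fractional Yamabe Quotients}

In this section and the next, $X$ is not isometric to $\bH^{n+1}$. Part (a) of Theorem \ref{main} is then the following statement.

\begin{theorem}\label{frac}
If $0<\gamma<\beta\leq1$ and $\theta_\beta\geq0$, then $\theta_\gamma>\theta_\beta$.
\end{theorem}

We start with the test functions.

\begin{lemma}\label{test}
Let $0<\beta<1$ and let $v\geq1$ be locally Lipschitz on $X$. Suppose that $\psi=(rv)^{-1}$ extends to a positive continuous function on $\oX$, that $\partial_r\psi=o(r^{2\beta-1})$, and that $L_\beta F_\beta(v)\leq0$ weakly. Then $U_\beta=r^{-\mu_\beta}F_\beta(v)$ belongs to $H_\beta$, and
\begin{equation}\label{en}
\cE_\beta(U_\beta)\leq\Lambda_\beta\int_\Sigma\psi^n,\qquad\omega\theta_\beta\leq\int_\Sigma\psi^n .
\end{equation}
Both inequalities are strict unless $L_\beta F_\beta(v)=0$.
\end{lemma}

\begin{proof}
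With $\mu=\mu_\beta$ and $\rho=r\psi$, we have $U_\beta=\psi^\mu\Theta_\beta(\rho)$ and
\begin{equation}\label{Ur}
\partial_rU_\beta=\psi^{\mu-1}(\mu\Theta_\beta+\rho\Theta_\beta')\partial_r\psi+\psi^{\mu+1}\Theta_\beta' .
\end{equation}
By \eqref{Th}, $-r^{1-2\beta}U_\beta\partial_rU_\beta\to\Lambda_\beta\psi^n$ uniformly as $r\to0$. Let $\chi_\varepsilon(r)$ increase linearly from $0$ to $1$ on $[\varepsilon,2\varepsilon]$. Testing \eqref{conj} with $\chi_\varepsilon U_\beta$ gives
\begin{multline*}
\int_X\chi_\varepsilon\big(|\on U_\beta|^2+\mu e_\beta U_\beta^2\big)r^{1-2\beta}dv_{\og}\\
=\int_X\chi_\varepsilon F_\beta(v)L_\beta F_\beta(v)\,dv_{g_+}+\Lambda_\beta\int_\Sigma\psi^n+o(1).
\end{multline*}
Letting $\varepsilon\to0$ shows that $U_\beta\in H_\beta$ and proves the first inequality. The second follows from \eqref{def}, since $U_\beta^{n/\mu}=\psi^n$ on $\Sigma$.
\end{proof}

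For $o\in X$ let $\mathcal A(o)=\lim_{T\to\infty}|B(o,T)|/|B_{\bH}(T)|$. By the Bishop--Gromov theorem, $\mathcal A(o)<1$. The next lemma is due to Wang--Zhou \cite{WZ2} for Einstein metrics. The estimate on the distance function comes from \cite{DJ,LQS}.

\begin{lemma}\label{vol}
For $0<\gamma<1$ we have $\theta_\gamma\leq\mathcal A(o)<1$.
\end{lemma}

\begin{proof}
Let $t=d(o,\cdot)$ and $s=-\log r$. In a thin collar, $t-s$ is bounded, $|\nabla s|=1$ and $D^2s=(1+O(r))(g_+-ds^2)$. A minimizing geodesic from $o$ enters the collar with $\dot s\geq0$. From then on, $\ddot s\geq0$ and $\ddot s\geq(1-Ce^{-t})(1-\dot s^2)$. Hence $\dot s\geq\tanh(t-C)$, that is, $1-\langle\nabla t,\nabla s\rangle=O(r^2)$ almost everywhere.

It follows that $t-s$ is Lipschitz for $\og$ and that $\partial_r(t-s)=O(r)$. The same is then true of $\psi=(rv)^{-1}$ for $v=\cosh t$. We have $|\nabla v|^2=v^2-1$ and, by the Laplacian comparison theorem, $\Delta v\leq(n+1)v$ weakly. So $L_\gamma F_\gamma(v)\leq0$, and Lemma \ref{test} applies. Finally, $B(o,T)=\{r\psi>1/\cosh T\}$ has volume asymptotic to $\frac1n\cosh^nT\int_\Sigma\psi^n$. Thus $\int_\Sigma\psi^n=\omega\mathcal A(o)$.
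\end{proof}

Suppose $\theta_\gamma\geq0$. Functions with nonzero trace are dense in $H_\gamma$, so $\cE_\gamma\geq0$. The embedding of $H_\gamma$ in the weighted $L^2$ space is compact, and there are two cases.

If $\cE_\gamma$ is not coercive, its first eigenfunction solves \eqref{EL} with $\Lambda=0$. It is positive on $\oX$ by Lemma \ref{reg}, so $\theta_\gamma=0$.

If $\cE_\gamma$ is coercive, then $0<\theta_\gamma<1$, and the infimum \eqref{def} is achieved, as in \cite{GoQ}. Indeed, the sharp trace inequality on the half space and a partition of unity give
\[
\cE_\gamma(W_j)\geq\Lambda_\gamma\omega^{2\gamma/n}\|W_j\|^2_{L^{n/\mu}(\Sigma)}-o(1)\qquad\text{whenever }W_j\rightharpoonup0 .
\]
Since $\theta_\gamma<1$, the Brezis--Lieb lemma shows that a normalized minimizing sequence has a strongly convergent subsequence. A suitable multiple $U\geq0$ of a minimizer solves \eqref{EL} with $\Lambda=\Lambda_\gamma$. Testing that equation with $U$ gives
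\begin{equation}\label{norm}
\int_\Sigma U^{n/\mu}=\omega\theta_\gamma .
\end{equation}

The following gradient estimate is the main step.

\begin{lemma}\label{grad}
Let $U$ be as in Lemma \ref{reg} and let $u=r^\mu U$. Then $|\nabla\log u|<\mu$ on $X$. If $\Lambda=\Lambda_\gamma$, then $u=F_\gamma(v)$ for a smooth function $v>1$ with $|\nabla v|^2<v^2-1$.
\end{lemma}

\begin{proof}
Put $k=|\nabla\log u|$ and $\nu=n-\mu$. Near $\Sigma$ we have $k^2=(\mu+r\partial_rU/U)^2+r^2|\nabla_xU|^2/U^2$. So Lemma \ref{reg} gives
\begin{equation}\label{k}
k=\mu-(\Lambda+o(1))u^{2\gamma/\mu}\qquad\text{as }r\to0 .
\end{equation}

\emph{Step 1: $k<\nu$.} We may assume that $\sup k>\mu$, so that the supremum is attained. The function $w=-\log u$ satisfies $\Delta w=\lambda+k^2$. At a maximum point of $k$ we have $D^2w(\nabla w,\cdot)=0$, and the Bochner formula yields
\[
0\geq\frac{(\lambda+k^2)^2}{n}-nk^2 .
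\]
This means $(k-\mu)(k-\nu)\leq0$, so $k\leq\nu$ on $X$. Lemma \ref{touch} with $\kappa=0$ and $F=v^{-\nu}$ makes the inequality strict.

\emph{Step 2: $k<\mu$.} Let
\[
z_*=\frac{(k-\mu)_+}{\nu-k},\qquad C=\sup_X\,z_*(1+z_*)^{2\gamma/\mu}u^{-2\gamma/\mu}.
\]
Since $\Lambda\geq0$, \eqref{k} shows that the function under the supremum tends to $0$ at infinity. Suppose $C>0$. Then the supremum is attained at some point $x_0$. Define $v>0$ by $u=v^{-\mu}+Cv^{-\nu}$, and put $z=Cv^{-2\gamma}$. Then
\[
z(1+z)^{2\gamma/\mu}=Cu^{2\gamma/\mu},\qquad k=\frac{\mu+\nu z}{1+z}\,|\nabla\log v| .
\]
The first identity gives $z\geq z_*$, with equality at $x_0$. The second then gives $|\nabla v|\leq v$, with equality at $x_0$. But $v^{-\mu}+Cv^{-\nu}$ solves \eqref{ode} with $\kappa=0$, so this contradicts Lemma \ref{touch}. Hence $C=0$ and $k\leq\mu$. Lemma \ref{touch} with $F=v^{-\mu}$ gives $k<\mu$.

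\emph{Step 3.} Let $\Lambda=\Lambda_\gamma$. By Step 2 and Lemma \ref{model}, $v_*=K^{-1}(k)$ is a continuous function on $X$. Comparing \eqref{k} with the expansion of $K$, we see that $u/F_\gamma(v_*)\to1$ at infinity. Now let
\[
C=\sup_X\frac{u}{F_\gamma(v_*)}\geq1 .
\]
Since $u/C\leq F_\gamma(v_*)\leq F_\gamma(1)$, we can write $u=CF_\gamma(v)$ with $v$ smooth and $v\geq v_*$. Then $k\leq K(v)$, which is the inequality $|\nabla v|^2\leq v^2-1$. By Lemma \ref{touch} it is strict everywhere. So $v>v_*$ everywhere, and the supremum $C$ is not attained. Therefore $C=1$.
\end{proof}

For $\beta=1$ and Einstein metrics, the next lemma is essentially contained in \cite{GuQ}; see also \cite{CC}.

\begin{lemma}\label{coer}
If $0<\gamma<\beta\leq1$ and $\theta_\beta\geq0$, then $\cE_\gamma$ is coercive.
\end{lemma}

\begin{proof}
It suffices to find $w>0$ with $L_\gamma w\geq0$ and $L_\gamma w\not\equiv0$, such that $W=r^{-\mu}w$ is positive and continuous on $\oX$ and $r^{1-2\gamma}\partial_rW\to0$. Indeed, for $Z\in C^1(\oX)$ we have $|\on Z|^2\geq\langle\on W,\on(Z^2/W)\rangle$. Integrating by parts gives
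\[
\cE_\gamma(Z)\geq\int_X\frac{L_\gamma w}{w}(r^\mu Z)^2dv_{g_+}.
\]
This extends to $H_\gamma$ by Fatou's lemma. Hence $\cE_\gamma\geq0$, and no positive function has zero energy. So $\cE_\gamma$ is coercive.

If $\beta<1$, we have seen that \eqref{EL}, with $\beta$ in place of $\gamma$, has a positive solution $U$. Put $u=r^{\mu_\beta}U$, $m=\mu_\gamma/\mu_\beta>1$ and $w=u^m$. By Lemmas \ref{grad} and \ref{reg},
\[
\frac{L_\gamma w}{w}=m(m-1)\big(\mu_\beta^2-|\nabla\log u|^2\big)>0,\qquad r^{1-2\gamma}\partial_rW=O(r^{2\beta-2\gamma}).
\]

If $\beta=1$, we adapt the eigenfunction of Lee \cite{Lee}. Since $\theta_1\geq0$, we can choose $h$ with $J\geq0$. For $n\geq3$ this uses the first eigenfunction of the form in \eqref{t1}, and for $n=2$ a Poisson equation. Extend $J$ to a $C^2$ function on $\oX$. Then $\phi_0=r^{-1}+\frac J{2n}r$ satisfies $(\Delta-n-1)\phi_0=o(r)$.

Solve $\Delta\phi=(n+1)\phi$ with $\phi-\phi_0\to0$ at infinity. The maximum principle gives $\phi>0$. The barriers $\varepsilon r+C_\varepsilon r^2$ and interior estimates show that $|\phi-\phi_0|+|\nabla(\phi-\phi_0)|=o(r)$. Thus $|\nabla\phi|^2-\phi^2$ has boundary value $-2J/n\leq0$. It is subharmonic by \eqref{boch}, so it is nonpositive. For $w=\phi^{-\mu}$ we get
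\[
\frac{L_\gamma w}w=\mu(\mu+1)\big(1-|\nabla\log\phi|^2\big)\geq0,\qquad\partial_rW=O(r).
\]
The inequality is strict at a minimum point of $\phi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{frac}]
By Lemma \ref{coer}, $\cE_{\gamma'}$ is coercive and $\theta_{\gamma'}>0$ for all $\gamma'<\beta$. After subdividing $[\gamma,\beta]$, we may therefore assume that $\beta<3\gamma/2$. If $\beta=1$, it suffices to prove the weak inequality, because we can insert one more point of subdivision.

Let $U$ be the minimizer for $\theta_\gamma$ satisfying \eqref{norm}, and let $f=U|_\Sigma$. Let $v$ be given by Lemma \ref{grad}, and put $\psi=(rv)^{-1}$. Since $U=\psi^\mu\Theta_\gamma(r\psi)$ and $U\in C^{0,\gamma}$,
\[
\psi=f^{1/\mu}+O(r^\gamma),\qquad\int_\Sigma\psi^n=\omega\theta_\gamma .
\]
Compare \eqref{Ur}, written for $\gamma$, with Lemma \ref{reg}. The terms of order $r^{2\gamma-1}$ cancel, and we are left with $\partial_r\psi=O(r^{\sigma-1})$ for every $\sigma<\min\{3\gamma,2\}$.

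Suppose first that $\beta<1$. Then $\partial_r\psi=o(r^{2\beta-1})$. With $\Phi=|\nabla v|^2-v^2+1<0$ we have $\Delta v=(n+1)v+B_\gamma(v)\Phi$. By \eqref{ode} and Lemma \ref{model},
\[
L_\beta F_\beta(v)=-F_\beta'(v)\,\big(B_\gamma(v)-B_\beta(v)\big)\,\Phi<0 .
\]
Lemma \ref{test} gives $\theta_\beta<\theta_\gamma$.

It remains to show that $\theta_1\leq\theta_\gamma$ when $\gamma>\frac23$. In this case \eqref{en} holds for all $\beta\in(\gamma,1)$, and we let $\beta\to1$. By \eqref{F} and dominated convergence, $U_\beta$ converges uniformly on $\oX$ to a function with boundary value $f_1=\psi^{(n-2)/2}$. The measures $(2-2\beta)r^{1-2\beta}dv_{\og}$ converge weakly to the volume measure of $(\Sigma,h)$.

If $n=2$, then $\mu_\beta=1-\beta$ and $\Lambda_\beta\to\frac12$. We drop the gradient term in \eqref{en} and get $\int_\Sigma J\leq\int_\Sigma\psi^2$, as required.

If $n\geq3$, then $(2-2\beta)\Lambda_\beta\to\frac{n(n-2)}4$. Let $f_\beta(x)$ be the average of $U_\beta(x,\cdot)$ over $[0,\delta]$ with respect to $r^{1-2\beta}dr$. Then $f_\beta\to f_1$ uniformly. By Jensen's inequality,
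\[
\int_\Sigma|df_\beta|_h^2\leq(1+C\delta)\,\delta^{2\beta-2}(2-2\beta)\int_X|\on U_\beta|^2r^{1-2\beta}dv_{\og}.
\]
Multiply the first inequality of \eqref{en} by $2-2\beta$, let $\beta\to1$, and then let $\delta\to0$. Weak lower semicontinuity gives $f_1\in H^1(\Sigma)$ and
\[
\int_\Sigma\Big(|df_1|_h^2+\frac{n-2}2Jf_1^2\Big)\leq\frac{n(n-2)}4\int_\Sigma\psi^n .
\]
By \eqref{t1}, $\omega\theta_1\leq\int_\Sigma\psi^n=\omega\theta_\gamma$.
\end{proof}

\section{Estimate on the Type I Yamabe Quotient}

Recall that $X$ is not $\bH^{n+1}$. The following statement completes the proof of Theorem \ref{main}.

\begin{theorem}\label{typeI}
If $\theta_{1/2}>0$, then $\theta_X>\theta_I>\theta_{1/2}$.
\end{theorem}

By Section 3, $\cE=\cE_{1/2}$ is coercive. For $-1<c\leq1$ put
\begin{gather*}
a=\frac{n^2-1}4(1-c^2),\qquad b=\frac{n-1}2c,\\
S_c(U)=\frac12\cE(U)-\frac ap\int_X|U|^pdv_{\og}-\frac bq\int_\Sigma|U|^q,\qquad
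I(c)=\inf_{U\neq0}\,\sup_{\tau>0}S_c(\tau U).
\end{gather*}

On $\bH^{n+1}$, the metrics $(\cosh t+c)^{-2}g_{\bH}$ give a smooth family of critical points of the functionals $S_c$. They are geodesic balls of curvature $1-c^2$ bounded by a unit sphere. Their volume and energy are
\[
V(c)=\omega\int_1^\infty\frac{(z^2-1)^{(n-1)/2}}{(z+c)^{n+1}}dz,\qquad I_0(c)=\frac{aV}{n+1}+\frac{b\omega}{2n}>0 .
\]
Because they are critical points, $I_0'=-\frac{a'}pV-\frac{b'}q\omega$.

Set $\vartheta=I/I_0$. Maximizing in $\tau$ gives
\begin{equation}\label{ends}
\vartheta(1)=\theta_{1/2},\qquad\vartheta(0)=\theta_I,\qquad\limsup_{c\to-1}\vartheta(c)\leq\theta_X .
\end{equation}
For the last statement, compactly supported functions give
\[
I(c)\leq\frac{a}{n+1}(1-c^2)^{-\frac{n+1}2}|\bS^{n+1}|\,\theta_X,
\]
while $(1-c^2)^{(n+1)/2}V(c)\to|\bS^{n+1}|$ as $c\to-1$.

The function $I$ is continuous. To see this, normalize $\cE(U)=1$. The pairs $(\int_X|U|^p,\int_\Sigma|U|^q)$ then form a bounded subset of $[0,\infty)^2$. On the closure of this set, $\sup_\tau S_c(\tau U)$ is a continuous function of $c$ and the pair, with values in $(0,\infty]$.

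\begin{lemma}\label{exist}
We have $\theta_I<1$. If $|c|<1$ and $\vartheta(c)<1$, then $S_c$ has a positive critical point $U\in C^1(\oX)$ with $S_c(U)=I(c)$.
\end{lemma}

\begin{proof}
Let $v=\cosh t$ and $\psi$ be as in the proof of Lemma \ref{vol}. The function $u=v^{-(n-1)/2}$ satisfies $L_{1/2}u\leq\frac{n^2-1}4u^{p-1}$ weakly, and $U=\psi^{(n-1)/2}$ has $\partial_rU=O(r)$. Hence $\cE(U)\leq\frac{n^2-1}4\int_XU^pdv_{\og}$. By Bishop's theorem,
\begin{equation}\label{tI}
\theta_I\leq\frac1{V(0)}\int_X(\cosh t)^{-n-1}dv_{g_+}<1 .
\end{equation}

For the second claim we use the compactness lemma of Han and Li \cite{HL}. It says that a Palais--Smale sequence at a level below the energy $I_0(c)$ of the spherical cap, if it converges weakly to zero, converges strongly. They work with $\frac{n-1}{4n}E_{\og}$ in place of $\cE$. The difference is a compact quadratic form, so it does not affect such sequences.

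Since $a>0$ and $p>q>2$, each function $\tau\mapsto S_c(\tau U)$ has exactly one positive critical point, a nondegenerate maximum. So $I(c)$ is the infimum of $S_c$ on the Nehari manifold $\{U\neq0:S_c'(U)U=0\}$. This set stays away from $0$, and on it
\[
S_c(U)=\Big(\frac12-\frac1q\Big)\cE(U)+\Big(\frac1q-\frac1p\Big)a\int_X|U|^pdv_{\og}.
\]
Apply Ekeland's principle to a nonnegative minimizing sequence. We get a bounded Palais--Smale sequence whose weak limit $U$ is a nonnegative critical point. By the compactness lemma, $U\neq0$. By the last formula and lower semicontinuity, $S_c(U)=I(c)$. Elliptic regularity and the Hopf lemma show that $U$ is $C^1$ and positive on $\oX$.
\end{proof}

For $c=0$ and Einstein metrics, the next inequality was found by Wu \cite{Wu}. The equation for $\Psi$ in its proof is a variant of the key identity in \cite{WW2}.

\begin{lemma}\label{iso}
Let $|c|<1$ and let $U\in C^1(\oX)$ be a positive critical point of $S_c$. Then
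\[
x:=\frac1{V(c)}\int_XU^pdv_{\og}\ <\ y:=\frac1\omega\int_\Sigma U^q .
\]
\end{lemma}

\begin{proof}
Let $\chi=U^{2/(n-1)}$ and define $v$ by $v+c=(r\chi)^{-1}$. Put $\Phi=|\nabla v|^2-v^2+1$ and $\Psi=\Phi/(v+c)$. The Euler--Lagrange equations become
\[
\Delta v=(n+1)v+\frac{n+1}2\Psi\ \text{ in }X,\qquad\partial_r\chi=-c\chi^2\ \text{ on }\Sigma .
\]
Near $\Sigma$ we have $\Psi=2\chi^{-2}\partial_r\chi+2c+O(r)$, which tends to $0$. By \eqref{boch},
\[
(v+c)\Delta\Psi-(n-1)\langle\nabla v,\nabla\Psi\rangle\geq2\Big|D^2v-\frac{\Delta v}{n+1}g_+\Big|^2 .
\]
Hence $\Psi\leq0$. In particular $v^2\geq1$, and so $v\geq1$ because $v>-c>-1$. If $\Psi$ had a zero, then $\Psi\equiv0$ and $D^2v=vg_+$, and $X$ would be $\bH^{n+1}$. Thus $\Phi<0$ and $v>1$.

Define
\[
N(v)=\int_1^v\frac{(z^2-1)^{\frac{n-1}2}}{(z+c)^{n+1}}dz,\quad
M(v)=\Big(\frac{v^2-1}{v+c}\Big)^{\frac{n+1}2},\quad
\zeta(v)=\frac{N(v)}{(v^2-1)^{\frac{n+1}2}} .
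\]
Since $(v^2-1)\zeta'+(n+1)v\zeta=(v+c)^{-n-1}$, we have
\[
\operatorname{div}(\zeta\nabla v)=(v+c)^{-n-1}+(v+c)^{-\frac{n+1}2}\Big(\frac NM\Big)'\Phi .
\]
Now $N(1)=M(1)=0$, and
\[
\frac{N'}{M'}=\frac{2}{n+1}\,\frac{(v+c)^{-(n-1)/2}}{v^2+2cv+1}
\]
is strictly decreasing. Therefore $(N/M)'<0$, and $\operatorname{div}(\zeta\nabla v)>(v+c)^{-n-1}$.

Integrate this over $\{r\geq\varepsilon\}$ and let $\varepsilon\to0$. Since $\zeta\sim\omega^{-1}V(c)v^{-n-1}$, the flux tends to $\omega^{-1}V(c)\int_\Sigma\chi^n=V(c)y$. The integral of $(v+c)^{-n-1}$ over $X$ is $V(c)x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{typeI}]
Suppose $|c|<1$ and $\vartheta(c)<1$. Let $U$ be given by Lemma \ref{exist}, and set $m(c')=\max_\tau S_{c'}(\tau U)$. Then $m\geq I$, the function $m$ is smooth near $c$, and
\[
m(c)=I(c)=\frac{aV}{n+1}x+\frac{b\omega}{2n}y,\qquad m'(c)=-\frac{a'}pVx-\frac{b'}q\omega y .
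\]
With the formulas for $I_0$ and $I_0'$, and Lemma \ref{iso}, this gives
\[
m'I_0-mI_0'=V\omega(y-x)\Big(\frac{a'b}{2np}-\frac{ab'}{(n+1)q}\Big)=-\frac{(n-1)^3}{16n}V\omega(y-x)<0
\]
at $c$. Hence $\vartheta(c')<\vartheta(c)$ for $c'$ slightly larger than $c$.

Now let $-1<c_1<c_2\leq1$ with $\vartheta(c_2)<1$. The minimum of $\vartheta$ on $[c_1,c_2]$ is less than $1$, so it can be attained only at $c_2$. Thus $\vartheta(c_1)>\vartheta(c_2)$.

By Lemma \ref{vol} we may take $c_1=0$ and $c_2=1$, which gives $\theta_I>\theta_{1/2}$. By Lemma \ref{exist} and continuity, there is $c_2<0$ with $\vartheta(c_2)<1$. Then $\vartheta(c_1)>\vartheta(c_2)>\vartheta(0)$ for all $c_1<c_2$, and \eqref{ends} gives $\theta_X>\theta_I$.
\end{proof}

\section{Some Discussions on Sharpness and Higher Orders}

One may ask whether $\theta_\gamma$ is bounded below by some larger function of $\theta_\beta$. In the class \eqref{H} it is not. Fix $0<\ell<1$ and consider on $\mathbb R^{n+1}$ the smoothed cone
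\[
g_+=\frac{ds^2}{s^2+\kappa(s)}+s^2g_{\bS^n}.
\]
Here $\kappa$ is smooth and nonincreasing, with $\kappa=1$ near $0$ and $\kappa=\ell^2$ for $s\geq\delta$. The radial and tangential sectional curvatures are $-1-\kappa'/(2s)$ and $-1+(1-\kappa)/s^2$, so \eqref{H} holds.

For $h=\ell^2g_{\bS^n}$ we have $h_r=(1-r^2/4)^2h$, so $J=n/2$. This gives $\theta_1=\ell^n$, since for $n\geq3$ the sharp Sobolev inequality on $\bS^n$ shows that constants minimize \eqref{t1}. Let $o$ be the origin. As $\delta\to0$, both $\mathcal A(o)$ and the upper bound in \eqref{tI} tend to $\ell^n$. Hence $\theta_I$ and all the $\theta_\gamma$ tend to $\ell^n$, which is an arbitrary number in $(0,1)$.

These manifolds have a round conformal infinity. So they also show that the term $D$ in the definition of $Y_1$ cannot be omitted from Theorem \ref{main}(a).

We turn to higher orders. For a Poincar\'e--Einstein metric and $1<\gamma<n/2$, the invariant $Y_\gamma$ is the infimum of $\int_\Sigma fP_{2\gamma}f/\|f\|^2_{L^{n/\mu}}$ over positive smooth $f$. Here $P_{2\gamma}$ is $d_\gamma$ times the scattering operator of \cite{GZ} at $\frac n2+\gamma$.

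\begin{proof}[Proof of Theorem \ref{counter}]
For $\varepsilon\geq0$ consider the AdS--Schwarzschild metric
\[
g_\varepsilon=\frac{ds^2}{G}+G\,d\tau^2+s^2k_\varepsilon,\qquad G=s^2+\varepsilon-(1+\varepsilon)s^{2-n},\quad s\geq1 .
\]
The variable $\tau$ has period $4\pi/G'(1)$. For $\varepsilon>0$, $k_\varepsilon$ is the round metric of curvature $\varepsilon$ on $\bS^{n-1}$, while $k_0$ is a flat metric on $\mathbb T^{n-1}$. These metrics are Poincar\'e--Einstein, with smooth compactification and conformal infinity $[d\tau^2+k_\varepsilon]$. Since $Y(\Sigma)\geq0$, their spectrum starts at $n^2/4$ by \cite{Lee}.

Let $\gamma\in(1,n/2)$ be a noninteger. For a function of $s$, the equation $L_\gamma u=0$ reads
\[
s^{1-n}(s^{n-1}Gu')'+\lambda u=0 .
\]
The solution that is regular at $s=1$, with $u(1)=1$, has the expansion
\[
u=A_\varepsilon s^{-\mu}(1+\cdots)+C_\varepsilon s^{\mu-n}(1+\cdots)
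\]
at infinity, where the dots are power series in $s^{-2}$ and $s^{-n}$. No term of these series has degree $2\gamma$, so there is no resonance. Therefore the Frobenius solutions at $1$ and $\infty$, and with them $A_\varepsilon$ and $C_\varepsilon$, depend continuously on $\varepsilon\geq0$. The geodesic defining function is $r=s^{-1}(1+\cdots)$ with a series of the same kind. Hence
\[
P_{2\gamma}1=d_\gamma C_\varepsilon/A_\varepsilon .
\]

For $\varepsilon=0$, put $z=s^n$ and $m=\mu/n\in(0,\frac12)$. The equation becomes $(z(z-1)u_z)_z+m(1-m)u=0$. So $u={}_2F_1(m,1-m;1;1-z)$, and
\[
A_0=\frac{\Gamma(1-2m)}{\Gamma(1-m)^2}>0,\qquad C_0=\frac{\Gamma(2m-1)}{\Gamma(m)^2}<0 .
\]

(a) For $1<\gamma<2$ we have $d_\gamma>0$. Thus $P_{2\gamma}1<0$ and $\theta_\gamma<0$ for small $\varepsilon>0$. The conformal infinity is a product $\bS^1\times\bS^{n-1}$, so $\theta_1>0$. If the sphere is scaled to radius one, the Paneitz operator has the eigenvalues
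\[
\Big(\big(j+\tfrac n2\big)^2+\xi^2\Big)\Big(\big(j+\tfrac n2-2\big)^2+\xi^2\Big),
\]
where $j\geq0$ is the degree of a spherical harmonic and $\xi$ is a frequency on the circle. It is coercive for $n\geq5$, so $\theta_2>0$.

(b) Take $\varepsilon=0$. The conformal infinity is a flat torus, so $\theta_1=\theta_2=0$. By translation invariance, $P_{2\beta}$ is a Fourier multiplier $p_\beta(\xi)$. For $2<\beta<\min\{3,n/2\}$ we have $d_\beta<0$, so $p_\beta(0)>0$.

By \cite{GZ}, for complex $\beta$ near $2$ the operators $P_{2\beta}$ form a holomorphic family of pseudodifferential operators of order $2\beta$, and $P_4=\Delta_h^2$. The functions $\beta\mapsto|\xi|^{-2\beta}p_\beta(\xi)$, $\xi\neq0$, are therefore holomorphic and uniformly bounded on a disc around $2$, and they equal $1$ at its center. Cauchy's estimate gives $p_\beta(\xi)\geq\frac12|\xi|^{2\beta}$ for all $\xi\neq0$ when $\beta$ is real and close to $2$. For such $\beta>2$ the operator $P_{2\beta}$ is coercive, and the Sobolev inequality gives $\theta_\beta>0$.
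\end{proof}

Thus for $n\geq5$ monotonicity already fails on $[1,2]$. We do not know whether it persists on some shorter interval $[1,\gamma_*]$, or whether it holds on all of $(0,n/2)$ when $n=3$ or $4$.

\end{document}
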